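\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sH}{\mathsf H}

\title{Conditioned glassy dynamics and phase separation in path ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the East and Fredrickson--Andersen models on $N$ sites, conditioned so that the average number of excitations during $[0,T]$ is at most a fraction $u$ of its equilibrium value. This places the system on a first-order dynamical phase transition. We determine the limiting trajectories for all $T$ above a power of $N$. Below an exponentially long time scale there is exactly one inactive interval, of length $(1-u)T$ and with uniform position. On that scale the number of inactive intervals has a Bessel law, and beyond it the phases alternate as a two-state Markov chain. Up to the crossover we obtain sharp asymptotics for the probability of the conditioning event. We also prove local equivalence of path ensembles in total variation as $N$ and $T$ grow together, and show that in the inactive phase the front converges to the Ferrari--Spohn diffusion.
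\end{abstract}
\maketitle

\section{Introduction and Main Results}

Fix $q\in(0,1)$ and put $p=1-q$. Consider spins $\eta_1,\dots,\eta_N\in\{0,1\}$ with boundary values $\eta_0=1$ and $\eta_{N+1}=0$. A site with spin $1$ is called an excitation. At rate $c_x(\eta)$, the spin at $x$ is replaced by an independent Bernoulli$(q)$ variable.

\begin{assumption}\label{ass}
Either $c_x=\eta_{x-1}$ (East model) or $c_x=\max\{\eta_{x-1},\eta_{x+1}\}$ (FA-1f model).
\end{assumption}

The generator $\mathcal L$ is reversible for the Bernoulli$(q)$ product measure $\mu$. We write $\PP$ for the stationary law and $\PP_\eta$ for the law started from $\eta$. Put
\[
 Q(\eta)=\sum_{x=1}^N\eta_x,\qquad A_T=\int_0^T Q(\eta(t))\,dt .
\]
Updates occur only next to excitations, so $A_T$ measures how active a trajectory is. Our subject is the conditioned law
\[
 \PP^*=\PP(\,\cdot\mid A_T\le\theta T),\qquad \theta=uqN,\quad u\in(0,1)\text{ fixed}.
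\]
We follow it through the front $X=\max\{x\ge0:\eta_x=1\}$, and write $X_t=X(\eta(t))$. In equilibrium $X/N$ is close to $1$. In an inactive configuration it is close to $0$.

Schmidt \cite{Sch} recently showed that Brownian motion, and a class of reversible Markov processes, conditioned on $A_T\le\theta T$ converges locally to a ground-state transform. The probability of the event then has a prefactor of order $T^{-1/2}$. That theorem concerns a fixed process with an isolated ground state. Its motivation, however, comes from interacting systems such as glasses, where the ground state changes abruptly with the bias. The models of Assumption~\ref{ass} are the standard examples of such a dynamical phase transition \cite{MGC,GJ}. They have long been expected to realize a low activity by separating into active and inactive regions of space-time. We prove this and identify the law of the inactive regions.

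To state the result we need the canonical ensemble. On $\ell^2(\{0,1\}^N)$ let
\[
 H_\beta=-\mu^{1/2}\mathcal L\,\mu^{-1/2}+\beta Q .
\]
Its lowest eigenvalue $\lambda(\beta)$ is strictly concave, and $\lambda'$ decreases from $qN$ to $0$ on $[0,\infty)$. Let $\beta$ be the solution of $\lambda'(\beta)=\theta$. Denote the eigenvalues of $H_\beta$ by $\lambda<\lambda_1\le\lambda_2\le\cdots$, and set
\[
 I=\lambda-\beta\theta,\qquad \Delta=\lambda_1-\lambda .
\]
Let $\psi>0$ be the normalized ground state. The ground-state transform is the stationary chain $\QQ$ with generator $-\psi^{-1}(H_\beta-\lambda)\psi$ and invariant law $\pi=\psi^2$. Finally, let $H^+$ be the analogue of $H_0$ on configurations of $\{1,2,\dots\}$ with finitely many excitations. The number $\Sigma=\inf\operatorname{spec}H^+\in(0,q)$ is the dynamical surface tension.

Two limiting objects appear. The \emph{telegraph process} is the stationary chain on $\{0,1\}$ that jumps from $1$ to $0$ at rate $1-u$ and back at rate $u$. For $z\ge0$, the random function $\Xi_z:[0,1]\to\{0,1\}$ is defined as follows. Choose $k\ge1$ with probability proportional to $z^{2k}/(k!(k-1)!)$, taking $k=1$ if $z=0$. Split a length $u$ into $k+1$ pieces and a length $1-u$ into $k$ pieces, independently and uniformly. Lay the pieces down alternately, and let $\Xi_z$ be $1$ on those of the first kind and $0$ on the others.

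\begin{theorem}\label{thm:main}
There are constants $c,C,C_0>0$ such that $e^{-CN}\le\Delta\le e^{-cN}$ for large $N$ and the following holds. Let $N\to\infty$ and $T=T_N\ge N^{C_0}$, and put $z_N=u(1-u)\Delta T$.
\begin{enumerate}
\item[(a)] If $z_N\to z<\infty$, then under $\PP^*$ the function $(X_{tT}/N)_{0\le t\le1}$ converges in law to $\Xi_z$ in $L^1[0,1]$. Moreover,
\begin{equation}\label{eq:sharp}
 \PP(A_T\le\theta T)\sim\frac{e^{-IT-2z_N}}{(1-u)\Sigma\,T}\sum_{k\ge1}\frac{z_N^{2k}}{k!\,(k-1)!}.
\end{equation}
\item[(b)] If $z_N\to\infty$ and $U$ is an independent uniform time in $[0,T]$, then under $\PP^*$ the process $(X_{U+t/\Delta}/N)_{t\ge0}$ converges to the telegraph process in finite-dimensional distributions.
\end{enumerate}
\end{theorem}

The case $z=0$ contains all polynomial and subexponential time horizons above $N^{C_0}$.

\begin{corollary}\label{cor}
If $T\ge N^{C_0}$ and $\Delta T\to0$, the limiting trajectory is inactive exactly on an interval $[V,V+1-u]$, where $V$ is uniform on $[0,u]$. In this regime
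\[
 \PP(A_T\le\theta T)\sim\Sigma^{-1}u^2(1-u)\,\Delta^2T\,e^{-IT}.
\]
\end{corollary}

Thus the prefactor grows linearly in $T$. As $z_N$ becomes large, the right-hand side of \eqref{eq:sharp} crosses over to the order $T^{-1/2}e^{-IT}$ of \cite{Sch}.

In the regime of Corollary~\ref{cor}, the chain $\QQ$ does not change phase during $[0,T]$, so it fails to describe the whole trajectory. It still describes every window that is not too long.

\begin{theorem}[Local equivalence]\label{thm:local}
Let $N\to\infty$, $T/N^2\to\infty$ and $S(N+\log T)/T\to0$. Let $U$ be an independent uniform time in $[0,T-S]$. The total variation distance between the law of $(\eta(U+t))_{t\le S}$ under $\PP^*$ and the law of $(\eta(t))_{t\le S}$ under $\QQ$ tends to zero.
\end{theorem}

The next theorem identifies what these windows contain. Let $-\omega_1$ be the largest zero of the Airy function.

\begin{theorem}[The two phases]\label{thm:phases}
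Under $\QQ$, as $N\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $(X_{t/\Delta}/N)_{t\geq0}$ converges to the telegraph process in finite-dimensional distributions.
\item[(b)] Given $X_0>N/2$, the law of the configuration process on a fixed time interval is within $o(1)$ of $\PP$ in total variation.
\item[(c)] There is $D>0$, depending only on $q$ and the model, such that given $X_0\le N/2$ the process $(N^{-1/3}X_{tN^{2/3}})_{t\ge0}$ converges weakly to the stationary Ferrari--Spohn diffusion
\[
 d\xi_t=\sqrt{2D}\,dB_t+2D(\log F_1)'(\xi_t)\,dt,\qquad
 F_1(y)\propto\operatorname{Ai}\bigl((\Sigma/D)^{1/3}y-\omega_1\bigr),\quad y>0 .
\]
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:local}, parts (b) and (c) also hold for the conditioned process seen from a uniform time, as soon as $T/N^2\to\infty$. The limit in (c) is the ground-state diffusion of a linear potential on the half-line. So the one-particle picture of \cite{Sch} reappears as the motion of the interface.

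\begin{example}
Let $\gamma$ be the spectral gap of the East model on $\mathbb Z$. It is positive for every $q$ \cite{AD,CMRT}. For the East model we show in Section~\ref{sec:east} that $\Sigma=\gamma$. The constant in \eqref{eq:sharp} and the slope of the potential in Theorem~\ref{thm:phases} are therefore the inverse of the equilibrium relaxation time.
\end{example}

\begin{remark}
We do not identify the exponential rate of $\Delta$, and $C_0$ is not optimized. As in \cite{Sch}, we condition on a time integral. The number of spin flips, which is the observable in \cite{BT,BLT}, is not treated here.
\end{remark}

\subsection{Proof overview}
The gap $\Delta$ is exponentially small, so for $T\ll1/\Delta$ the sum $A_T$ has no Gaussian local limit theorem under $\QQ$. We use instead that $H_\beta$ has only two eigenvalues within $c/N$ of the bottom. Sampled at intervals of length $N^3$, the chain $\QQ$ is then driven by a hidden two-state chain, up to a relative error $e^{-cN^2}$. Such precision is needed because the trajectories selected by $\PP^*$ can have probability of order $\Delta^2$ under $\QQ$.

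Two further facts give Theorem~\ref{thm:main}. First, moving one switch of the hidden chain moves $A_T$ linearly. Summing over the position of that switch yields a renewal theorem, which takes the place of the local limit theorem. Second, starting in the inactive phase is at most polynomially cheaper than entering it at a prescribed time. Since a switch can be placed anywhere in $[0,T]$, the inactive intervals stay away from both ends.

The two-level structure comes from treating the front as a quantum particle. We show that its dispersion relation has an isolated nondegenerate minimum, and that $\beta Q$ acts on it as a linear potential.

\subsection{Related work}
The closest rigorous work on these models is by Bodineau and Toninelli \cite{BT}. They bias the number of flips with strength $\alpha/N$ and let $T\to\infty$ before $N\to\infty$. They show that the system is active for small $\alpha$ and inactive for large $\alpha$. The coexistence point is outside their range, and they leave open whether typical inactive trajectories contain a single fluctuating interface. A Brownian interface and the exponent $1/3$ were predicted in \cite{BLT}. Jack, Nemoto and Lecomte \cite{JNL} analysed coexistence in an effective interface model, with an exponentially small gap and rare switches between the phases. The eigenvalue asymptotics anticipated in these papers are only a tool here, and we derive them in the form we need. Our results concern the trajectories under the hard constraint.

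Equivalence of path ensembles on the logarithmic scale is discussed in \cite{CT}. For one Brownian particle with drift, a dynamical phase transition at the level of paths was recently proved in \cite{BSS}. The diffusion in Theorem~\ref{thm:phases} was found in \cite{FS} and derived for area-tilted random walks in \cite{ISV}.

Several ideas are borrowed. The two-level description of a first-order transition in a long cylinder goes back to \cite{PF,BI}. Reading off phases from the extreme values of slow eigenfunctions is due to Gaveau and Schulman \cite{GS}. The entropy argument for Theorem~\ref{thm:local} follows Csisz\'ar \cite{Cs}. The appendices adapt the IMS, HVZ and Agmon methods for Schr\"odinger operators \cite{CFKS}, and the exclusion of nonzero Fourier modes follows \cite{Sch}.

\subsection{Organization and nomenclature}
Section~\ref{sec:proofs} proves the theorems from a spectral statement, Proposition~\ref{prop:spec}, and a relaxation estimate, Lemma~\ref{lem:relax}. Both are proved in the appendices. Section~\ref{sec:east} computes the surface tension of the East model.

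The constants $c,C>0$ may change from line to line. They do not depend on $N$, $T$ or $C_0$, and $N$ is always large. For vectors, $o(1)$ refers to the $\ell^2$ norm. We put $\Omega=\sqrt\mu$ and $\varphi=\psi/\Omega$. The transition density of $\QQ$ with respect to $\pi$ is $\kappa_t(\eta,\eta')$.

\section{Proof of the Main Results}\label{sec:proofs}

On $[0,T]$ the two path measures are related by
\begin{equation}\label{eq:rn}
 \frac{d\PP}{d\QQ}=\frac{e^{-IT}\,e^{\beta(A_T-\theta T)}}{\varphi(\eta(0))\,\varphi(\eta(T))}.
\end{equation}
Let $\psi_1$ be a normalized eigenvector for $\lambda_1$.

\begin{proposition}\label{prop:spec}
We have $\beta qN\to\Sigma$, $\lambda=\beta qN+O(1/N)$, $\Delta\le e^{-cN}$ and $\lambda_2-\lambda\ge c/N$. There are $D>0$ and unit vectors $\phi_1\ge0,\phi_2,\dots$ supported in $\{X\le N/4\}$ with the following properties.
\begin{enumerate}
\item[(i)] Every unit vector $v\ge0$ with $\ip v{(H_\beta-\lambda)v}=o(1/N)$ has the form $a\Omega+\sqrt{1-a^2}\,\phi_1+o(1)$ with $a=a_N\in[0,1]$. For a suitable sign of $\psi_1$,
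\[
 \psi=\sqrt u\,\Omega+\sqrt{1-u}\,\phi_1+o(1),\qquad
 \psi_1=\sqrt{1-u}\,\Omega-\sqrt u\,\phi_1+o(1).
\]
\item[(ii)] Let $(\varepsilon_j,F_j)_{j\ge1}$ be the Dirichlet eigenpairs of $-D\partial_y^2+\Sigma y$ on $(0,\infty)$. For fixed $i,j$ and bounded continuous $g$,
\[
 N^{2/3}(H_\beta-\lambda)\phi_j=(\varepsilon_j-\varepsilon_1)\phi_j+o(1),\qquad
 \ip{\phi_i}{g(N^{-1/3}X)\phi_j}\to\ip{F_i}{gF_j}.
\]
\end{enumerate}
\end{proposition}

In particular, $(X/N,Q/N)$ converges in probability to $(1,q)$ under $\Omega^2$ and to $(0,0)$ under $\phi_1^2$.

The gap of $H_0$ is at least $\gamma$, by Lemma~\ref{lem:freeze}, and $\min\mu\ge e^{-CN}$. We can therefore fix $t_1=C_1N$ such that
\begin{equation}\label{eq:mix}
 \bigl|\PP_\eta(\eta(t_1)=\eta')/\mu(\eta')-1\bigr|\le e^{-N}\qquad\text{for all }\eta,\eta'.
\end{equation}
Now $\varphi(\eta)=e^{\lambda t_1}\EE_\eta[e^{-\beta A_{t_1}}\varphi(\eta(t_1))]$ and $\beta A_{t_1}\le CN$. Together with \eqref{eq:mix} and $\mu(\varphi^2)=1$, this gives
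\begin{equation}\label{eq:harnack}
 e^{-CN}\le\varphi\le e^{CN},\qquad \kappa_{t_1}\ge e^{-CN}.
\end{equation}
By Doeblin's bound, $e^{-\Delta t_1}\le1-\min\kappa_{t_1}$. Hence $\Delta\ge e^{-CN}$.

\begin{lemma}\label{lem:relax}
For every $\eta$ we have $\EE_\eta A_{t_1}\le qNt_1+CN\log N$.
\end{lemma}

\begin{lemma}\label{lem:ent}
Let $T\ge N^2$ and $\mathcal E=C(N+\log T)$. Then $\PP(A_T\le\theta T)\ge e^{-IT-\mathcal E}$ and $\PP^*\le e^{\mathcal E}\QQ$.
\end{lemma}

\begin{proof}
Put $T'=T-(t_1+2)/(uq)$ and $Y(t)=\int_t^{t+T'}Q-\theta T'$. Under $\QQ$ this process is stationary and $N$-Lipschitz, and $|Y|\le NT$. It is centered, because $\pi(Q)=\lambda'(\beta)=\theta$. By Markov's inequality, each of the events $\{Y(0)\le N\}$ and $\{Y(T'+t_1)\ge-N\}$ has probability at least $1/(T+1)$. By \eqref{eq:harnack}, they occur together with probability at least $e^{-CN}T^{-2}$.

On their intersection, $|Y|\le2N$ during a time interval of length one. Stationarity gives $\QQ(|Y(0)|\le2N)\ge e^{-CN}T^{-3}$. By \eqref{eq:rn} and \eqref{eq:harnack},
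\[
 \PP(|A_{T'}-\theta T'|\le2N)\ge e^{-IT-CN}T^{-3}.
\]
With conditional probability at least $e^{-CN}$, the configuration is empty from time $T'+t_1$ until time $T$. In that case $A_T\le\theta T$. This proves the first bound, and \eqref{eq:rn} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\nu$ be the law of $\eta(U)$ under $\PP^*$. For each $s\in[0,S)$, apply the chain rule for relative entropy to the consecutive windows $[s+iS,s+(i+1)S]$. Integrate over $s$ and use convexity. This shows that the window law has relative entropy at most $S\mathcal E/(T-S)=o(1)$ with respect to the chain $\QQ$ started from $\nu$. By Pinsker's inequality, it remains to prove $\sqrt\nu=\psi+o(1)$.

Let $G=\nu^{-1/2}(H_\beta-\lambda)\sqrt\nu$. The matrix $H_\beta-\lambda-G$ annihilates the positive vector $\sqrt\nu$, so it is nonnegative by Perron--Frobenius. Hence $\QQ[\exp\int_0^{T-S}G]\le1$. Lemma~\ref{lem:ent} and Jensen's inequality yield
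\[
 \ip{\sqrt\nu}{(H_\beta-\lambda)\sqrt\nu}=\nu(G)\le\mathcal E/(T-S)=o(1/N).
\]
By Proposition~\ref{prop:spec}(i), $\sqrt\nu=a\Omega+\sqrt{1-a^2}\phi_1+o(1)$, and so $\nu(Q)=(a^2q+o(1))N$.

For $\epsilon>0$, Chebyshev's inequality gives $\PP(A_T\le(\theta-\epsilon N)T)\le e^{-IT-\beta\epsilon NT}$. Compare this with Lemma~\ref{lem:ent}. It follows that $A_T/(NT)\to uq$ under $\PP^*$, and therefore $a^2\to u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
(a) Under $\pi$, the variable $X/N$ is close in probability to $\one_{\{X>N/2\}}$. Up to $o(1)$, this indicator acts on $\operatorname{span}(\psi,\psi_1)$ as the projection onto $\sqrt u\,\psi+\sqrt{1-u}\,\psi_1$. The operator $e^{-t(H_\beta-\lambda)/\Delta}$ acts there as $\operatorname{diag}(1,e^{-t})$. These are the corresponding matrices of the telegraph process.

(b) On $[0,S]$ we have $d\QQ/d\PP=\varphi(\eta(0))\varphi(\eta(S))e^{\lambda S-\beta A_S}$. This tends to $u$ in $\PP$-probability. Since $\pi(X>N/2)\to u$, Scheff\'e's lemma applies.

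(c) Put $\ell=N^{1/3}$ and $\mathcal G=\ell^2(H_\beta-\lambda)$. For $0=\tau_0<\dots<\tau_m$ and bounded continuous functions $g_i$ of $X/\ell$,
\[
 \QQ\Bigl[\prod_ig_i(X_{\tau_i\ell^2}/\ell);\,X_0\le N/2\Bigr]
 =\ip{\one_{\{X\le N/2\}}\psi}{g_0e^{-\tau_1\mathcal G}g_1e^{-(\tau_2-\tau_1)\mathcal G}\cdots g_m\psi}.
\]
The left vector is $\sqrt{1-u}\,\phi_1+o(1)$. Move the operators onto it one at a time, using Proposition~\ref{prop:spec}(ii). The semigroup multiplies $\phi_j$ by $e^{-\tau(\varepsilon_j-\varepsilon_1)}$, up to $o(1)$. By Parseval's identity, $g\phi_i$ is approximated arbitrarily well by finite sums $\sum_j\ip{F_j}{gF_i}\phi_j$. Finally, $\ip{\phi_j}\psi\to\sqrt{1-u}\,\delta_{j1}$. The limit is $1-u$ times the same expectation for the ground-state transform of $-D\partial^2+\Sigma y$, which is the stated diffusion.

For tightness, note that $X$ jumps by $\pm1$ and that at most two flips move it. Its jump rate $\varrho(\eta)$ is bounded by the sum of the two corresponding ratios $\psi(\eta')/\psi(\eta)$. Hence $\pi(\varrho^2)\le C$. By reversibility, $2(X_t-X_0)$ is the difference of a forward and a backward martingale increment \cite{LZ}. Both have unit jumps and bracket $\int\varrho$. Burkholder's inequality gives $\QQ[\sup_{s\le t}|X_s-X_0|^4]\le C(t^2+1)$, and tightness follows by stationarity.
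\end{proof}

We turn to Theorem~\ref{thm:main}. Until further notice assume $T\ge N^{C_0}$ and $z_N\le N^2$. Put
\[
 n=\lfloor T/N^3\rfloor,\qquad t_0=T/n,\qquad \rho=e^{-\Delta t_0},\qquad f=\psi_1/\psi .
\]
Then $n\le e^{CN}$ and $\Delta t_0\to0$. Since $\lambda_2-\lambda\ge c/N$ and $\min\pi\ge e^{-CN}$,
\begin{equation}\label{eq:rank2}
 \kappa_t(\eta,\eta')=1+e^{-\Delta t}f(\eta)f(\eta')+O(e^{-cN^2}),\qquad t\ge t_0/2 .
\end{equation}
Let $f_0=\min f$ and $f_1=\max f$ be attained at the configurations $\xi_0$ and $\xi_1$. Define
\[
 g_1=\frac{f-f_0}{f_1-f_0},\quad g_0=1-g_1,\quad \nu_a=\kappa_{t_0}(\xi_a,\cdot)\,\pi,\quad
 \mathsf p_{ab}=\nu_a(g_b),\quad \alpha_a=\mu(\varphi g_a),\quad\alpha'_a=\nu_a(1/\varphi).
\]
The index $1$ stands for the active phase and $0$ for the inactive one.

\begin{lemma}\label{lem:hidden}
We have $\kappa_{t_0}\ge\Delta t_0/3$, $\mathsf p_{10}\sim(1-u)\Delta t_0$ and $\mathsf p_{01}\sim u\Delta t_0$. Uniformly in $t\le t_0$, the time-$t$ marginal of $\QQ$ started from $\nu_1$ is $\mu+o(1)$ in total variation. Started from $\nu_0$, it is $\phi_1^2+o(1)$. Moreover,
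\[
 \alpha_1\to\sqrt u,\qquad\alpha_1'\to1/\sqrt u,\qquad\alpha_0+\alpha_0'\le N^C\Delta t_0 .
\]
\end{lemma}

\begin{proof}
Since $\kappa_{t_0/2}(\xi_0,\xi_1)\ge0$, equation \eqref{eq:rank2} gives $-\rho^{1/2}f_0f_1\le1+O(e^{-cN^2})$. Inserting this in \eqref{eq:rank2} at time $t_0$ proves the bound on $\kappa_{t_0}$. From $\pi((f_1-f)(f-f_0))\ge0$ we also get $-f_0f_1\ge1$.

By Proposition~\ref{prop:spec}(i), $f$ is close in $L^2(\pi)$ to $\sqrt{(1-u)/u}$ on $\{X>N/2\}$ and to $-\sqrt{u/(1-u)}$ elsewhere. As $-f_0f_1\to1$, these two values are the limits of $f_1$ and $f_0$. The claims on the marginals now follow from \eqref{eq:rank2}. Those on $\mathsf p$ follow from $\nu_a(f)=\rho f_a$, which also shows $\mathsf p_{01}+\mathsf p_{10}=1-\rho$.

Put $\varphi_1=\varphi\,\kappa_{t_0}(\xi_1,\cdot)$. By \eqref{eq:rank2} and Proposition~\ref{prop:spec}(i), $\varphi_1\to1/\sqrt u$ in $\mu$-probability and $\alpha'_1=\mu(\varphi_1)\to1/\sqrt u$. We claim that
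\begin{equation}\label{eq:lower}
 \varphi_1\ge N^{-C}\quad\text{everywhere}.
\end{equation}
By \eqref{eq:rank2}, $|\kappa_{t_0+t_1}-\kappa_{t_0}|\le C\Delta t_1\le\kappa_{t_0}$. Therefore
\[
 2\varphi_1(\eta)\ge e^{\lambda t_1}\EE_\eta\bigl[e^{-\beta A_{t_1}}\varphi_1(\eta(t_1))\bigr].
\]
Apply Jensen's inequality, and use Lemma~\ref{lem:relax}, $\lambda=\beta qN+O(1/N)$, \eqref{eq:mix} and $|\log\varphi_1|\le CN$. The result is
\[
 \min\log\varphi_1\ge-C\log N+\mu(\log\varphi_1).
\]
Since $\mu(\varphi_1\ge1)\ge1/2$, the last term is at least $\frac12\min\{0,\min\log\varphi_1\}$. This proves \eqref{eq:lower}.

Equivalently, $\varphi\mu\le N^C\nu_1$. Hence $\alpha_0\le N^C\mathsf p_{10}$ and
\[
 \alpha_0'\le N^C\kappa_{2t_0}(\xi_1,\xi_0)\le N^C\bigl(1-\rho^2+O(e^{-cN^2})\bigr).
\]
Finally, $\alpha_1=\ip\Omega\psi-\alpha_0\to\sqrt u$.
\end{proof}

Consider the following process, started from $\pi$. Given $\eta(it_0)=\eta$, draw a label $b_i$, equal to $a$ with probability $g_a(\eta)$. Then draw $\eta((i+1)t_0)$ from $\nu_{b_i}$, and fill the block between these times with a $\QQ$-bridge. Because $f=g_0f_0+g_1f_1$, the one-step kernel differs from the true one by a factor $1+O(e^{-cN^2})$. As $n\le e^{CN}$, the path law has density $1+o(1)$ with respect to $\QQ$, uniformly.

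Put $h(y)=e^{\beta y}\one_{\{y\le0\}}$. By \eqref{eq:rn}, uniformly over events $G$,
\begin{equation}\label{eq:labels}
 e^{IT}\PP(G,\ A_T\le\theta T)\sim\sum_b\Pi(b)\,\mathsf E\bigl[h(A_T-\theta T)\one_G\mid b\bigr],\qquad
 \Pi(b)=\alpha_{b_0}\alpha'_{b_{n-1}}\prod_{i=1}^{n-1}\mathsf p_{b_{i-1}b_i}.
\end{equation}
Here $\mathsf E[\,\cdot\mid b]$ includes the normalized factors $1/\varphi$ at the two ends. Under it the configurations $\eta(it_0)$ are independent. Functions of the successive blocks are thus $1$-dependent, and Hoeffding's inequality applies to the even and the odd blocks separately.

Inside a run of labels $a$, the law of a block is within $o(1)$ of $\QQ$ started from $\nu_a$. By Lemma~\ref{lem:hidden}, its contribution to $A_T$ has mean $m_a=(aq+o(1))Nt_0$. Write $w(b)=\mathsf E[h(A_T-\theta T)\mid b]$ and $x(b)=(\mathsf E[A_T\mid b]-\theta T)/(Nt_0)$. Each block contributes at most $Nt_0$, so
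\begin{equation}\label{eq:hoeff}
 w(b)\le Ce^{-c\,x(b)^2/n}.
\end{equation}

\begin{lemma}\label{lem:renewal}
Let $b^j$ run through the label sequences that have their last switch at $j$ and are otherwise fixed. If $C_0$ is large, then uniformly in the fixed data,
\[
 \sum_jw(b^j)\le\frac{1+o(1)}{\Sigma t_0}.
\]
Equality holds if $x(b^j)$ takes values both above $n^{0.55}$ and below $-n^{0.55}$.
\end{lemma}

\begin{proof}
We first show that $A_T$ has a smooth law. A $\QQ$-bridge of duration $t_0$ has density at most $e^{\lambda t_0+CN}$ with respect to $\PP_\eta$. The total jump rate under $\PP_\eta$ lies between $q$ and $N$, and $\lambda\to\Sigma<q$. So with probability at least $1/2$ the bridge has between $1$ and $3Nt_0$ flips.

Choose one flip uniformly, and condition on everything except its time. With probability at least $1/(6Nt_0)$, the interval available to it has length at least $1/(4N)$. On that interval its density is exponential with bounded rate, and $A_T$ depends on it affinely with slope $\pm1$. Hence the contribution of the block can be written as $A'+B\,\mathcal U$. Here $\mathcal U$ is uniform on $[0,1/(4N)]$ and independent of $(A',B)$, and $B\in\{0,1\}$ equals $1$ with probability at least $N^{-9}$.

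Given the configurations $\eta(it_0)$, the blocks are independent. A sum of $m\ge3$ copies of $\mathcal U$ has a density with derivative at most $CN^2/m$, by Fourier inversion. Thus, up to a total variation error $e^{-\sqrt n}$, the law of $A_T$ given $b$ has a density with derivative at most $N^C/n$. With $L=n^{1/3}Nt_0$ we conclude that
\begin{equation}\label{eq:smooth}
 w(b)=\frac1{\beta L}\,\mathsf P\bigl(A_T-\theta T\in[0,L]\mid b\bigr)+O(N^Cn^{-2/3}).
\end{equation}

Suppose the last switch goes from $0$ to $1$; the other case is symmetric. Take two independent stationary sequences $(\zeta_i^0)$ and $(\zeta^1_i)$, distributed as the block contributions along constant labels. Use the first before $j$ and the second after $j$, and resample a bounded number of blocks. This couples variables $Z_j$, distributed as $A_T$ given $b^j$, so that
\[
 Z_j-Z_{j'}=\sum_{j'<i\le j}(\zeta_i^0-\zeta_i^1)+O(Nt_0),\qquad j'<j.
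\]
In particular, $x(b^j)$ is affine in $j$ up to $O(1)$, with slope $-q+o(1)$. By \eqref{eq:hoeff}, only the $O(n^{0.55})$ indices with $|x(b^j)|\le n^{0.55}$ matter. For these, the errors in \eqref{eq:smooth} add up to $o(1/t_0)$ if $C_0$ is large.

By Hoeffding's inequality, outside an event of probability $e^{-cn^{0.05}}$, the $Z_j$ with these indices are within $O(n^{0.3}Nt_0)=o(L)$ of an arithmetic progression with step $m_0-m_1$. So at most $(1+o(1))L/(m_1-m_0)$ of them lie in $\theta T+[0,L]$. Under the additional hypothesis the progression crosses this whole interval with probability $1-o(1)$, and equality holds. Since $\beta(m_1-m_0)\sim\Sigma t_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $\Delta$ were proved above. Assume first that $z_N\le N^2$. By Lemma~\ref{lem:ent}, the total weight in \eqref{eq:labels} is at least $e^{-CN}$, so events of weight $e^{-cn}$ can be discarded. This applies to the constant label sequences, by \eqref{eq:hoeff}, and to those with more than $\epsilon n$ switches. For the remaining sequences, Lemma~\ref{lem:hidden} and Hoeffding's inequality give
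\[
 \frac1T\int_0^T\bigl|X_t/N-b_{\lfloor t/t_0\rfloor}\bigr|\,dt\le C\epsilon
\]
outside an event of probability $e^{-c_\epsilon n}$. It is therefore enough to study the labels under the weights $\Pi(b)w(b)$.

(a) Consider the sequences with $r\ge1$ switches and with $e\in\{0,1,2\}$ ends labelled $0$. Note that $r+e\ge2$. Summing first over the last switch, Lemmas~\ref{lem:hidden} and~\ref{lem:renewal} bound their weight by
\begin{equation}\label{eq:dom}
 C(N^C\Delta t_0)^e(\Delta t_0)^r\frac{n^{r-1}}{(r-1)!\,t_0}
 =C\Delta^2T\,\Bigl(\frac{N^C}n\Bigr)^e\frac{(\Delta T)^{r+e-2}}{(r-1)!}.
\end{equation}
For large $C_0$, the terms with $e\ge1$ add up to $o(\Delta^2T)$. The bound also allows us to treat each value of $r$ separately.

Let $e=0$ and $r=2k$. By \eqref{eq:hoeff}, only sequences in which the label $1$ has frequency $u+o(1)$ contribute. For these,
\[
 \Pi(b)\sim\bigl(u(1-u)\Delta^2t_0^2\bigr)^ke^{-2z_N}.
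\]
Fix the first $2k-1$ switches at times $s_1T<\dots<s_{2k-1}T$. The frequency $u$ determines the last time $s_{2k}T$. If $s_{2k}\in(s_{2k-1},1)$, the sum of $w$ over the last switch is $(1+o(1))/(\Sigma t_0)$, and it is concentrated near $s_{2k}T$. If $s_{2k}\notin[s_{2k-1},1]$, the sum is negligible.

The sum over the other switches is a Riemann sum for Lebesgue measure in $(s_1,\dots,s_{2k-1})$. In terms of the interval lengths, this is the product of the uniform measures on the two simplices in the definition of $\Xi_z$. Its mass is $u^k(1-u)^{k-1}/(k!(k-1)!)$. The total weight for this $k$ is thus asymptotic to
\[
 \bigl(u(1-u)\Delta^2t_0^2\bigr)^ke^{-2z_N}\,\frac{n^{2k-1}}{\Sigma t_0}\,\frac{u^k(1-u)^{k-1}}{k!(k-1)!}
 =\frac{e^{-2z_N}}{(1-u)\Sigma T}\,\frac{z_N^{2k}}{k!(k-1)!}.
\]
For $k=1$ this is of order $\Delta^2T$. Together with \eqref{eq:dom}, this proves both assertions of (a).

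(b) Along a subsequence with $z_N>N^2$, apply Theorem~\ref{thm:local} with $S$ a multiple of $1/\Delta$, and then Theorem~\ref{thm:phases}(a). It remains to treat $z_N\to\infty$ with $z_N\le N^2$.

Fix times $\tau_1,\dots,\tau_m$ and a pattern in $\{0,1\}^m$. Let $G(b)$ be the proportion of indices $i$ for which the labels at $i+\lfloor\tau_l/(\Delta t_0)\rfloor$ show this pattern. Under the stationary two-state chain with matrix $\mathsf p$, the variable $G$ deviates from the telegraph probability by more than $\delta$ with probability at most $Ce^{-c_\delta z_N}$. The weight $\Pi$ is at most $C$ times the law of this chain.

Take $\epsilon$ small in terms of $\delta$. If the last switch occurs after $(1-\epsilon)n$, deleting it changes $G$ by less than $\delta$. It also multiplies the probability by at least $e^{-C\epsilon z_N}/(\Delta t_0)$. By Lemma~\ref{lem:renewal}, such sequences with deviation above $2\delta$ have weight at most $C\Delta e^{(C\epsilon-c_\delta)z_N}$. Sequences whose last switch is earlier end with a run of length at least $\epsilon n$. By the same lemma, their weight is at most $C\Delta z_Ne^{-c\epsilon z_N}$.

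Conversely, fix $\epsilon'>0$. With probability bounded below, the chain starts at $1$, obeys the law of large numbers up to $(1-\epsilon')n$, and switches from $1$ to $0$ within the next $1/(\Delta t_0)$ steps. Add one final switch and use the equality case of Lemma~\ref{lem:renewal}. This shows that the total weight is at least $c\Delta e^{-C\epsilon'z_N}$. Taking $\epsilon'$ small, we find that $G$ converges in probability to the telegraph value, which proves (b).
\end{proof}

Corollary~\ref{cor} is the case $z=0$ of part (a).

\section{The Surface Tension of the East Model}\label{sec:east}

From now on we use tensor notation. Each site carries $\mathbb C^2$ with basis $\mathbf e_0,\mathbf e_1$. Put $\omega=\sqrt p\,\mathbf e_0+\sqrt q\,\mathbf e_1$, and let $m_x$ be the projection onto $\omega^\perp$ at site $x$. Then $\Omega=\omega^{\otimes N}$, and
\[
 H_0=\sum_{x=1}^Nc_xm_x,\qquad H^+=\sum_{x\ge1}c_xm_x .
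\]
Infinite sums are understood as closed quadratic forms. Vectors that differ from the reference state at finitely many sites form a core, as one sees by projecting the distant sites onto that state.

\begin{proposition}\label{prop:dual}
For the East model, $\Sigma=\gamma$.
\end{proposition}

\begin{proof}
Expand $L^2(\mu)$ on $\mathbb Z$ in products of $\omega$ and $\omega^\perp$. On the complement of the constants, the rightmost factor $\omega^\perp$ has a position, and $\sum_x\eta_{x-1}m_x$ preserves it. If this position is $0$, the operator reduces to
\[
 \eta_{-1}+\sum_{x\le-1}\eta_{x-1}m_x ,
\]
acting on vectors that equal $\omega$ far to the left. The reflection of $\mathbb R^2$ exchanging $\mathbf e_0$ and $\omega$ also exchanges the projections $\eta_x$ and $m_x$. Apply it at every site and replace $x$ by $-x$. The operator becomes $m_1+\sum_{x\ge1}\eta_xm_{x+1}=H^+$.
\end{proof}

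Self-dualities of this kind are familiar for related particle systems \cite{SL}. For FA-1f we have $c_x\ge\eta_{x-1}$, so $\Sigma\ge\gamma>0$ in both models. The empty configuration has energy $q$ and is not an eigenvector, so $\Sigma<q$.

\appendix

\section{Comparison Inequalities}

For a set $J$ of sites, put $P_J=\prod_{x\in J}(1-m_x)$ and $Q_J=\sum_{x\in J}\eta_x$. Let $E_J$ be the indicator that $J$ contains an excitation.

\begin{lemma}\label{lem:freeze}
For $y\le y'<y''$,
\[
 \sum_{y<x\le y''}c_xm_x\ge\gamma\,E_{[y,y']}\bigl(1-P_{(y',y'']}\bigr).
\]
On spaces of configurations with a rightmost excitation, also $\sum_{x>y}c_xm_x\ge\Sigma\,\one_{\{X\ge y\}}$.
\end{lemma}

\begin{proof}
Let $\Gamma_\zeta$ be the indicator that $\zeta$ is the leftmost excitation in $[y,\infty)$. It commutes with $c_xm_x$ for $x>\zeta$, so $c_xm_x\ge\sum_{y\le\zeta<x}\Gamma_\zeta c_xm_x$. On the range of $\Gamma_\zeta$, the terms with $x>\zeta$ describe the model with a frozen excitation at $\zeta$. On a half-line this is $H^+$, which gives the second bound. On an interval, its form dominates the form of the East model on $\mathbb Z$, restricted to functions of that interval. Its gap is thus at least $\gamma$, which gives the first bound.
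\end{proof}

If $\beta\le C/N$ and $|J|\le N$, then $\|\beta(Q_J-q|J|)P_J\|\le CN^{-1/2}$. Decompose a vector along $P_J$ and use $Q_J\ge0$. For $g>0$ this gives
\begin{equation}\label{eq:rankone}
 g(1-P_J)+\beta Q_J\ge\min\{g,\beta q|J|\}-CN^{-1/2}.
\end{equation}
We also use the IMS identity
\begin{equation}\label{eq:ims}
 \vartheta H\vartheta=\tfrac12(\vartheta^2H+H\vartheta^2)-\tfrac12[[H,\vartheta],\vartheta].
\end{equation}
For a multiplication operator $\vartheta$, the double commutator has entries $H(\eta,\eta')(\vartheta(\eta)-\vartheta(\eta'))^2$.

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Take $t_2=2\gamma^{-1}\log N$ and $G_x(\eta)=\EE_\eta\eta_x(t_2)-q$. Then $\|G_x\|_{L^2(\mu)}\le N^{-2}$. Let $L$ be an even integer of size $C\log N$ with $C$ large, and let $W_x=[x-L,x+L]\cap[1,N]$. By finite speed of propagation, $G_x$ is uniformly within $N^{-2}$ of a function of the spins in $W_x$. Also $G_x\le0$ if $x>2L$ and $W_x$ is empty.

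Let $\nu$ be a probability measure and $v=\sqrt\nu$. Put $\mathcal D_x=\sum_{|y-x|\le2L}\ip v{c_ym_yv}$. Call $x$ good if $x\le2L$ or if $[x-2L,x-L)$ contains an excitation. Lemma~\ref{lem:freeze} gives $\|\one_{\{x\text{ good}\}}(1-P_{W_x})v\|^2\le\mathcal D_x/\gamma$. Hence
\[
 \nu(G_x;\ x\text{ good})\le CN^{-2}+C\mathcal D_x .
\]

If $x$ is not good and $G_x>0$, then $x$ lies within $2L$ of the right end of an empty run of length at least $L$. To count these runs, cut $[0,N]$ into blocks of length $L/2$. Each run begins after an excitation in some block whose successor is empty, and different runs give different blocks. By Lemma~\ref{lem:freeze}, this event has $\nu$-probability at most $2p^{L/2}$ plus $2/\gamma$ times the energy of the two blocks. Summing all contributions,
\[
 \nu\Bigl(\sum_xG_x\Bigr)\le CL\ip v{H_0v}+1 .
\]
Apply this to the law $\nu_t$ of $\eta(t)$ and integrate over $t\le t_1$. Entropy dissipation bounds $\int_0^\infty\ip{\sqrt{\nu_t}}{H_0\sqrt{\nu_t}}\,dt$ by $\log(1/\mu(\eta))\le CN$. The initial time interval of length $t_2$ contributes at most $Nt_2$.
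\end{proof}

\section{Spectral Analysis of the Front}

Let $\mathcal H$ be the tensor product over $\mathbb Z$ with reference vectors $\omega$ on the left and $\mathbf e_0$ on the right. Let $\sH=\sum_{x\in\mathbb Z}c_xm_x$ act on it. Decomposing according to $X$ gives $\mathcal H=\ell^2(\mathbb Z;\mathcal K)$, where $\mathcal K$ is $L^2(\mu)$ on the negative sites and describes the configuration behind the front. The Fourier transform in $X$ turns $\sH$ into the fibers
\[
 \sH(k)=B+q+p\,\eta_{-1}-\sqrt{pq}\,\bigl(e^{-ik}V+e^{ik}V^*\bigr),\qquad k\in[-\pi,\pi].
\]
Here $B=\sum_{x<0}c_xm_x$ with $\eta_0=1$. The isometry $(Vg)(\eta)=q^{-1/2}\eta_{-1}\,g(\eta_{\cdot-1})$ advances the front by one step.

The map $\iota v=\omega^{\otimes(-\infty,0]}\otimes v$ embeds the half-line space isometrically in $\mathcal H$. It satisfies
\begin{equation}\label{eq:iota}
 \ip{\iota v}{\sH\,\iota v}\le\ip v{H^+v},\qquad\text{with equality if }m_1v=0 .
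\end{equation}
With Lemma~\ref{lem:freeze}, this shows $\inf\operatorname{spec}\sH=\Sigma$.

Define an observable $Y$ by $\one_{\{Y>y\}}=P_{(-\infty,y]}$. The term $c_xm_x$ commutes with this projection unless $x=y+1$. So $\sH$ changes $Y$ by at most one, with bounded off-diagonal part. The same is true for $X$.

\begin{lemma}\label{lem:band}
The number $\Sigma$ is a simple isolated eigenvalue of $\sH(0)$, with a positive normalized eigenvector $\chi$. Near $k=0$ it continues analytically to an eigenvalue $E(k)=\Sigma+Dk^2+O(|k|^3)$ with $D>0$. For $k\ne0$ we have $\inf\operatorname{spec}\sH(k)>\Sigma$.
\end{lemma}

\begin{proof}
Split the sum defining $\sH$ at a site $y$. Lemma~\ref{lem:freeze} and the East gap give
\[
 \sH\ge\Sigma\,\one_{\{X\ge y\}}+\gamma\,\one_{\{Y\le y\}}.
\]
Localize $X$ to intervals of length $M$ by \eqref{eq:ims}, and on each interval take $y$ to be its left end. This yields $\sH(k)\ge\Sigma+\gamma-\gamma P_{(-\infty,-M)}-C/M^2$. The projection has finite rank in $\mathcal K$. Hence the spectrum of each $\sH(k)$ below $\Sigma+\gamma$ is discrete.

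For $g=|g|e^{i\zeta}$, the difference
\begin{equation}\label{eq:dia}
 \ip g{\sH(k)g}-\ip{|g|}{\sH(0)|g|}
\end{equation}
is a sum of nonnegative integrals. An allowed flip at $x<0$ contributes $|g(\eta)g(\eta^x)|\,|e^{i\zeta(\eta)}-e^{i\zeta(\eta^x)}|^2$ with a positive weight. The motion of the front contributes
\[
 \sqrt{pq}\,|g|\,|Vg|\,\bigl|e^{i\zeta(\eta)}-e^{i\zeta(\eta_{\cdot-1})-ik}\bigr|^2 .
\]
So the bottom of the spectrum is attained at $k=0$. The semigroup of $B$ is Markov and has a gap, hence improves positivity. The same then holds for $\sH(0)$, and Perron--Frobenius gives the first claim.

If $\Sigma$ is an eigenvalue of $\sH(k)$ with normalized eigenvector $g$, then $|g|=\chi$ and \eqref{eq:dia} vanishes. The phase is invariant under allowed flips, so it is constant by the gap of $B$. The front term then forces $k=0$.

Analytic perturbation theory \cite{Kato} gives $E(k)$ and eigenvectors $\chi_k=\chi+k\chi'+O(k^2)$. For $g=\chi_k$, the quantity \eqref{eq:dia} is at most $E(k)-\Sigma$. Suppose $D=0$. Divide by $k^2$ and apply Fatou's lemma along a subsequence for which $(\chi_k-\chi)/k\to\chi'$ almost surely. It follows that $\zeta'=\operatorname{Im}\chi'/\chi$ is invariant under allowed flips, hence constant. It also follows that $\zeta'(\eta)-\zeta'(\eta_{\cdot-1})+1=0$ on $\{\eta_{-1}=1\}$. This is a contradiction.
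\end{proof}

\begin{lemma}\label{lem:airy}
Let $\beta N\to\alpha\in(0,\infty)$ and $\ell=N^{1/3}$. Let $(\varepsilon_j,F_j)$ be the Dirichlet eigenpairs of $-D\partial_y^2+\alpha qy$ on $(0,\infty)$, with $F_j$ extended by zero. For fixed $j$, the $j$-th eigenvalue $e_j$ of $H^++\beta Q$ and a normalized eigenvector $v_j$ satisfy
\[
 \ell^2(e_j-\Sigma)\to\varepsilon_j,\qquad \iota v_j=\ell^{-1/2}F_j(\cdot/\ell)\otimes\chi+o(1).
\]
For each $\epsilon>0$, moreover, $\|\one_{\{X\ge\epsilon N\}}v_j\|\le e^{-c_\epsilon N}$.
\end{lemma}

\begin{proof}
Write $\mathfrak a(v)=\ell^2\ip v{(H^++\beta Q-\Sigma)v}$ and $\mathfrak a_\infty(F)=\int(D|F'|^2+\alpha qy|F|^2)$. Since $\chi^2$ is $\mu$-integrable, the weak law of large numbers gives, for fixed $R$,
\begin{equation}\label{eq:lln}
 \sup_{y\in\mathbb Z}\bigl\|\bigl(\ell^{-1}Q_{[1,R\ell]}-q\min\{y_+/\ell,R\}\bigr)\,\delta_y\otimes\chi\bigr\|\to0 .
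\end{equation}

\emph{Lower bound.} Let $\|v\|=1$ and $\mathfrak a(v)\le C$. By Lemma~\ref{lem:band}, there is $k_0>0$ such that $E(k)-\Sigma\geq ck^2$ for $|k|\le k_0$. In addition, $\sH(k)-\Sigma\ge c$ on $\chi_k^\perp$ for $|k|\le k_0$, and on all of $\mathcal K$ for $|k|>k_0$. By \eqref{eq:iota}, the Fourier transform of $\iota v$ is therefore $\hat a(k)\chi_k\one_{\{|k|\le k_0\}}+O(1/\ell)$, where $\int k^2|\hat a|^2\le C\ell^{-2}$. Thus
\[
 \iota v=\ell^{-1/2}F_\ell(\cdot/\ell)\otimes\chi+O(1/\ell),
\]
with $F_\ell$ bounded in $H^1(\mathbb R)$.

Along a subsequence, $F_\ell\to F$ weakly in $H^1$ and locally uniformly. As $\|\one_{\{X\le-m\}}\iota v\|^2\le p^{m}$, no mass remains on the negative axis, and $F=0$ on $(-\infty,0]$. By \eqref{eq:lln}, the mass on $\{X\ge R\ell\}$ is at most $C/R+o(1)$. So the convergence is strong. Lower semicontinuity, Lemma~\ref{lem:band} and \eqref{eq:lln} give $\liminf\mathfrak a(v)\ge\mathfrak a_\infty(F)$.

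\emph{Upper bound.} Let $F\in C_c^\infty(2\epsilon,\infty)$ and $a=\ell^{-1/2}F(\cdot/\ell)$. Let $g$ have Fourier transform $\hat a(k)(\chi+\chi'\sin k)$. The bracket equals $\chi_k+O(k^2)$ in the graph norm, so $\ell^2\ip g{(\sH-\Sigma)g}\to D\|F'\|^2$.

Choose smooth functions with $\vartheta^2+\tilde\vartheta^2=1$, such that $\vartheta=0$ below $\epsilon/2$ and $\vartheta=1$ above $\epsilon$. Then $\vartheta(Y/\ell)g=\iota v$ for some $v$ with $m_1v=0$. We have $\|\one_{\{Y\le\epsilon\ell+1\}}g\|\to0$, because $P_{(-\infty,-M)}\to1$ strongly on $\mathcal K$. By \eqref{eq:ims} and $\sH\ge\Sigma$, the cutoff raises the energy by at most $o(\ell^{-2})$. It does not change the support in $X$. So \eqref{eq:iota} and \eqref{eq:lln} give $\limsup\mathfrak a(v)\le\mathfrak a_\infty(F)$.

The map $F\mapsto v$ is linear, and the $\varepsilon_j$ are simple. The first two claims now follow from the min-max principle.

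\emph{Decay.} Put $y=\lfloor\epsilon N/2\rfloor$. Lemma~\ref{lem:freeze} and \eqref{eq:rankone} give $H^++\beta Q\ge c_\epsilon+\Sigma\one_{\{X\ge y\}}$. Let $W=\exp(\delta\min\{(X-y)_+,m\})$. Applying \eqref{eq:ims} with $\vartheta=W-1$ to the eigenvector gives
\[
 \tfrac12c_\epsilon\|(W-1)v_j\|^2\le C\delta^2\|Wv_j\|^2 .
\]
For small $\delta$, this bounds $\|Wv_j\|$ uniformly in $m$ and $N$.
\end{proof}

\section{The Two Lowest Levels}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
At first let $\beta$ be arbitrary with $\beta N\to\alpha\in(0,\infty)$. Fix an integer $J\ge4$ with $J\gamma>24\alpha q$. Put $L=\lfloor N/(J+1)\rfloor$, $M=\lfloor L/J\rfloor$ and $y_j=jL$. For $1\le j\le J$, let $d_j$ be the distance from $y_j$ to the nearest excitation, counting site $0$.

Let $\phi_i$ be the normalized restriction of $v_i$ to $\{X\le L/2\}$, with $\phi_1\ge0$. By Lemma~\ref{lem:airy},
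\begin{equation}\label{eq:quasi}
 \|(H_\beta-e_i)\phi_i\|\le e^{-cN},\qquad\text{and hence}\qquad \lambda\le\min\{\beta qN,\ e_1+e^{-cN}\},
\end{equation}
where the first entry of the minimum comes from testing with $\Omega$.

\emph{Active vectors.} Suppose $v$ is supported in $\mathcal A=\{d_j\le M\text{ for all }j\}$. Apply Lemma~\ref{lem:freeze} on the disjoint intervals $(y_j-M,y_{j+1}-M]$, and \eqref{eq:rankone} on $(y_j+M,y_{j+1}-M]$. This gives
\[
 \ip v{(\tfrac12H_0+\beta Q)v}\ge\bigl(\beta qN(1-3/J)-o(1)\bigr)\|v\|^2 .
\]
Let $\Omega'$ be the normalized restriction of $\Omega$ to $\mathcal A$; it is within $e^{-cN}$ of $\Omega$. The other half of $H_0$ has gap at least $\gamma/2$. So on vectors supported in $\mathcal A$ and orthogonal to $\Omega'$, the form of $H_\beta$ is at least $\beta qN+\gamma/4$. Since $\|(H_\beta-\beta qN)\Omega'\|\le CN^{-1/2}$, we obtain
\begin{equation}\label{eq:active}
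 \ip v{H_\beta v}\ge(\beta qN-C/N)\|v\|^2+\tfrac\gamma8\dist(v,\mathbb C\Omega)^2 .
\end{equation}

\emph{Inactive vectors.} Suppose $v$ is supported in $\{d_j\ge M/2\}$ for some $j$. The terms to the left of $y_j$ give the form of $H^++\beta Q$ on that tensor factor. The terms to the right give at least $\beta$, unless all those sites are empty. Since $e_2-e_1\ge\beta$,
\begin{equation}\label{eq:inactive}
 \ip v{H_\beta v}\ge(e_1-e^{-cN})\|v\|^2+\beta\dist(v,\mathbb C\phi_1)^2 .
\end{equation}

\emph{Localization.} Put $s_j=\frac\pi2\min\{1,(2d_j/M-1)_+\}$ and
\[
 \vartheta_0=\prod_j\cos s_j,\qquad\vartheta_j=\sin s_j\prod_{i<j}\cos s_i .
\]
Then $\sum_{j\ge0}\vartheta_j^2=1$. The vector $\vartheta_0v$ is active, and the $\vartheta_jv$ with $j\ge1$ are inactive. Also $\vartheta_1\phi_1=\phi_1$, and $\vartheta_0\Omega$ is within $e^{-cN}$ of $\Omega$.

Flips occur next to excitations. So each flip changes $d_j$ by at most one, and at most four flips change it at all. By \eqref{eq:ims},
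\begin{equation}\label{eq:loc}
 \sum_{j\ge0}\ip{\vartheta_jv}{(H_\beta-\lambda)\vartheta_jv}\le\ip v{(H_\beta-\lambda)v}+CN^{-2}\|v\|^2 .
\end{equation}
Combining \eqref{eq:quasi}--\eqref{eq:loc} gives $\lambda\to\min\{\alpha q,\Sigma\}$. The concave functions $\alpha\mapsto\lambda(\alpha/N)-uq\alpha$ thus converge to a function whose only maximizer is $\Sigma/q$. Hence the solution of $\lambda'(\beta)=\theta$ satisfies $\beta qN\to\Sigma$. We now fix this $\beta$.

Let $v$ be as in (i). All terms on the left of \eqref{eq:loc} are nonnegative, so each is $o(1/N)$. By \eqref{eq:quasi}, \eqref{eq:active} and \eqref{eq:inactive}, the vector $\vartheta_0v$ is within $o(1)$ of $\mathbb C\Omega$, and every other $\vartheta_jv$ is within $o(1)$ of $\mathbb C\phi_1$. For $j\ge2$ it is also orthogonal to $\phi_1$. Hence $v=\sum_j\vartheta_j^2v$ has the stated form.

For $v=\psi$, the identity $\ip\psi{Q\psi}=\lambda'(\beta)=uqN$ gives $a^2\to u$. In particular, $\|\vartheta_0\psi\|$ is bounded below, and \eqref{eq:active} and \eqref{eq:loc} yield $\lambda\ge\beta qN-C/N$. Also $\ip\psi{\phi_1}$ is bounded below, so \eqref{eq:quasi} yields $|\lambda-e_1|\le e^{-cN}$. Together with Lemma~\ref{lem:airy}, this proves (ii).

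On vectors orthogonal to $\vartheta_0\Omega$ and $\phi_1$, inequalities \eqref{eq:active}--\eqref{eq:loc} bound $H_\beta$ below by $\lambda+c/N$. By min-max, $\lambda_2\ge\lambda+c/N$. Finally, the vector $\phi^\perp=\phi_1-\ip{\phi_1}\psi\psi$ has norm tending to $\sqrt u$, and $\|(H_\beta-\lambda)\phi^\perp\|\le e^{-cN}$. Therefore $\Delta\le e^{-cN}$, and $\phi^\perp$ is a multiple of $\psi_1$ up to $o(1)$. This gives the formula for $\psi_1$.
\end{proof}

\end{document}
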